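\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[An annihilation front]{Fluctuations and Extremes of an Annihilation Front with Arbitrary Diffusion Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barkema, Howard and Cardy predicted that the front of the one-dimensional reaction $A+B\to\emptyset$, with equal diffusion constants, has Gaussian fluctuations with a logarithmic correction. We study annihilating Brownian particles with arbitrary diffusion constants and arbitrary densities, for which the front moves and the hydrodynamic equation is nonlinear. The displacement of the front from its parabola is approximated by a logarithmically correlated Gaussian process. This gives a CLT, with all moments, on the scale $\beta t^{1/4}(\log t)^{1/2}$, where $\beta$ is explicit. It also shows that the largest displacement up to time $t$ is almost surely asymptotic to $\beta t^{1/4}\log t$.
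\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_\pm$ and $\sigma_\pm$ be positive numbers. Place particles of type $A$ on $(-\infty,0)$ and particles of type $B$ on $(0,\infty)$ according to independent Poisson processes of intensities $\lambda_-$ and $\lambda_+$. They move as independent Brownian motions with variances $\sigma_-^2t$ and $\sigma_+^2t$. Particles of the same type do not interact, and when an $A$ meets a $B$ both are removed. The species remain separated, and the reaction front is the pair of order statistics $X^-_t<X^+_t$, where
\begin{align*}
X^-_t&=\text{position of the rightmost surviving }A,\\
X^+_t&=\text{position of the leftmost surviving }B.
\end{align*}

The mean-field theory of such fronts is due to G\'alfi and R\'acz \cite{GR}, and for arbitrary diffusion constants to Koza \cite{Ko}. It does not give the width of the front in one dimension. There Cornell and Droz \cite{CD} proposed the order $t^{1/4}$. The simulations of \cite{ALHS} suggested instead that different moments have different exponents, between $1/4$ and $3/8$, and this was disputed in \cite{Co}. Barkema, Howard and Cardy \cite{BHC} then argued that the front wanders with a Gaussian law whose width contains the square root of a logarithm. Their argument is heuristic and assumes $\sigma_-=\sigma_+$, so that the difference of the two densities solves the heat equation with noise.

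Rigorous work on related models includes the hydrodynamic limits in \cite{BQ} and \cite{DFPV}, and the fluctuation theorem of \cite{CF} for annihilation at a fixed membrane. A CLT for the free boundary of a one-species Stefan particle system is proved in \cite{BFH}. We know of no published theorem on the fluctuations of $X^\pm$.

Our main concern is the case $\sigma_-\ne\sigma_+$. The signed density $\mu=\mu^+-\mu^-$ then follows the nonlinear equation
\begin{equation}\label{pde}
\partial_t\mu=\tfrac12\partial_x^2(\sigma_+^2\mu^+-\sigma_-^2\mu^-),
\end{equation}
whose nonlinearity fails to be differentiable exactly at the front. Moreover, the fluctuations exceed the natural particle spacing $t^{1/4}$ only by a factor $(\log t)^{1/2}$, which leaves little room for errors.

The plan of the proof is taken from Kuelbs and Zinn \cite{KZ}, who extended Swanson's theorem \cite{Sw} on the median of Brownian motions to other self-similar processes. In their problem the linear theory of quantiles holds on $[1,2]$ and breaks down at time zero. They bound the order statistic on one block by linear statistics of independent paths, and reach the origin by scaling and summing over dyadic blocks. Our system is self-similar in the same way: the block $[T/2,T]$ is the block $[1/2,1]$ with both intensities multiplied by $\sqrt T$. Our linear theory also fails near time zero. Here, however, the estimate on a block needs a bound on the entire past, so the dyadic argument has to be repeated, each pass halving that bound. The nonlinearity is handled by three pairs of test functions, one function for each species, for which the effect of an annihilation has a known sign or is dominated by one that has.

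Theorem \ref{main} is the Gaussian approximation. Theorem \ref{clt} deduces the CLT and the correlations in time. Theorem \ref{max} gives the almost sure size of the extreme excursions, for which we know of no earlier statement even when $\sigma_-=\sigma_+$.

\section{Definitions, Notation, and Statements of Results}

Almost surely, only finitely many paths visit a bounded set in a bounded time, and no three paths meet at once. Each annihilation removes a particle that has visited the origin. Hence the process can be constructed one annihilation at a time. Let $t_k$ and $x_k$ be the time and place of the $k$th annihilation, and let $K(t)=\#\{k:t_k\le t\}$.

\begin{notat}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Define $\kappa\in\R$ and $j,\beta>0$ by
\begin{gather*}
\lambda_+\sigma_+\frac{\varphi(\kappa/\sigma_+)}{\bar\Phi(\kappa/\sigma_+)}
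=\lambda_-\sigma_-\frac{\varphi(\kappa/\sigma_-)}{\Phi(\kappa/\sigma_-)}=2j,\\
\beta=\frac{1}{\sqrt{2\pi j}}\,\frac{\sigma_+\sigma_-}{\sigma_++\sigma_-}.
\end{gather*}
The first expression increases from $0$ to $\infty$ in $\kappa$ and the second decreases from $\infty$ to $0$, so $\kappa$ is unique. Put
\[
y_t=\kappa\sqrt t,\qquad \xi^\pm_t=X^\pm_t-y_t,\qquad D(T)=\sup_{t\le T}\max(|\xi^-_t|,|\xi^+_t|).
\]
Throughout, $T$ is large, $L=\log T$ and $w_T=T^{1/4}L^{11/10}$. The constants $c$, $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\lambda_\pm,\sigma_\pm$ and on the order of any moment involved.
\end{notat}

\begin{defin}
A probability is \emph{negligible} if it is $O(T^{-p})$ for every $p$, uniformly in any other parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.
\end{defin}

\begin{thm}\label{main}
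Let $\lambda_\pm,\sigma_\pm>0$ and $1\le q<\infty$.

(i) $D(T)\lesssim w_T$ w.o.p., and $\|D(T)\|_q\lesssim w_T$.

(ii) For each $T$ there is, on an extension of the probability space, a Brownian motion $W$ such that
\[
\cG_t=\sqrt2\,\beta\sqrt t\int_0^t(t-u+w_T^2)^{-1/2}u^{-1/4}\,dW_u
\]
satisfies, uniformly in $t\in[T/2,T]$,
\begin{gather}
\|\xi^\pm_t-\cG_t\|_q\lesssim T^{1/4}L^{9/20},\label{point}\\
\sup_{t-w_T^2\le s\le t}|\xi^\pm_s-\cG_t|\lesssim T^{1/4}L^{9/10}\quad\text{w.o.p.}\label{unif}
\end{gather}
\end{thm}

\begin{thm}\label{clt}
As $t\to\infty$,
\[
\frac{X^\pm_t-\kappa\sqrt t}{t^{1/4}(\log t)^{1/2}}\Rightarrow N(0,\beta^2),
\]
with convergence of all moments, and $\|X^+_t-X^-_t\|_q\lesssim t^{1/4}(\log t)^{9/20}$. More generally, let $s_1,\dots,s_d\in[T/2,T]$ depend on $T$ so that
\[
\frac{\log(|s_i-s_k|\vee\sqrt T)}{\log T}\longrightarrow\gamma_{ik}.
\]
Then $(s_i^{-1/4}L^{-1/2}\xi^\pm_{s_i})_{i\le d}$ converges, in law and with all moments, to a centered Gaussian vector with covariance $2\beta^2(1-\gamma_{ik})$.
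\end{thm}

\begin{thm}\label{max}
Almost surely, and in $L^q$ for every $q<\infty$,
\[
\lim_{t\to\infty}\frac{\sup_{s\le t}(X^\pm_s-\kappa\sqrt s)}{t^{1/4}\log t}=\beta,
\qquad
\lim_{t\to\infty}\frac{\inf_{s\le t}(X^\pm_s-\kappa\sqrt s)}{t^{1/4}\log t}=-\beta .
\]
\end{thm}

\begin{rem}
No relation between the four parameters is assumed. The front has $\kappa=0$ exactly when $\lambda_+\sigma_+=\lambda_-\sigma_-$.
\end{rem}

\section{Proof of Theorem \ref{main}}

After reflecting and rescaling space we may assume that $\sigma_+=1$ and $\sigma_-=1/\theta$ with $\theta\ge1$. Continue every path beyond its annihilation. Let $X_i$ be the position of particle $i$ and $\zeta_i$ its lifetime. Put $Y_i=X_i$ for type $B$ and $Y_i=-\theta X_i$ for type $A$. We obtain two independent Poisson systems of standard Brownian motions, labelled $+$ and $-$, started on $(0,\infty)$ with intensities $\Lambda_\pm=\lambda_\pm\sigma_\pm$. In these coordinates the curve $y$ becomes $\kappa_\pm\sqrt u$, where $\kappa_+=\kappa$ and $\kappa_-=-\theta\kappa$. For a path of either system let
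\[
\tau^v=\inf\{u\ge0:Y(u)\le\kappa_\pm\sqrt u+v\}.
\]
Primes on functions denote space derivatives, $\|\cdot\|$ is the norm of $L^2(\R)$, and $g_r$ is the $N(0,r)$ density.

\subsection{Preliminary Lemmas and a Rough Bound}

\begin{lem}\label{killed}
At time $u$ the paths with $\tau^0>u$ have mean density
\[
\varrho_\pm(u,z)=\Lambda_\pm\Bigl(1-\frac{\bar\Phi(z/\sqrt u)}{\bar\Phi(\kappa_\pm)}\Bigr)_+ .
\]
The times $\tau^0$ form independent Poisson processes $N_\pm$ with the same mean function $\bar K(u)=2j\sqrt u$. For $v>0$, the paths with $\tau^v>u$ have density $\varrho_\pm(u,z-v)$, and those with $\tau^{-v}>u$ have density at most $\varrho_\pm(u,z+v)$. The mean numbers of paths with $\tau^{v}\le u$ and with $\tau^{-v}\le u$ differ from $\bar K(u)$ by $O(v)$. Finally,
\[
0\le\varrho_\pm'\lesssim u^{-1/2},\qquad
\varrho_\pm(u,\kappa_\pm\sqrt u+z)=2ju^{-1/2}z_++O(z^2/u).
\]
\end{lem}

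\begin{proof}
The function $\varrho_\pm$ is bounded, solves the heat equation to the right of the parabola, vanishes on it, and has initial value $\Lambda_\pm$. Optional stopping for the time-reversed path identifies it with the stated density. The mean number of paths with $\tau^0\le u$ is
\[
\int\bigl(\Lambda_\pm\Phi(z/\sqrt u)-\varrho_\pm(u,z)\bigr)dz=\Lambda_\pm\sqrt u\,\frac{\varphi(\kappa_\pm)}{\bar\Phi(\kappa_\pm)}=2j\sqrt u .
\]
For $\tau^{\pm v}$, compare with the system started on $(\pm v,\infty)$. The last display is Taylor's formula.
\end{proof}

Let $\mu_u^+$ and $\mu_u^-$ be the counting measures of the positions of the surviving $B$'s and $A$'s. Their macroscopic counterparts have densities $\bar\mu^+_u(x)=\varrho_+(u,x)$ and $\bar\mu^-_u(x)=\theta\varrho_-(u,-\theta x)$. Write $\mu=\mu^+-\mu^-$ and $\bar\mu=\bar\mu^+-\bar\mu^-$. The two fluxes at $y_u$ both equal $j/\sqrt u$, so $\bar\mu$ is a weak solution of \eqref{pde}.

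The next lemma collects Bernstein's inequality and a form of Khasminskii's lemma. Sums run over one of the two Poisson systems.

\begin{lem}\label{conc}
(a) If $|F|\le k$ and $\E\sum F(Y_i)^2\le m$, then
\[
P\Bigl(\Bigl|\sum F(Y_i)-\E\sum F(Y_i)\Bigr|>x\Bigr)\le2e^{-x^2/(2m+2kx)}.
\]

(b) Let $V_u(Y)\ge0$ be adapted to the path $Y$, and suppose that $\E(\int_u^TV_r\,dr\mid\mathcal F_u)\le k$ for all $u$ and all starting points. Put $\Sigma=\sum\int_0^TV_u(Y_i)\,du$ and suppose $\E\Sigma\le m$. Then
\[
P(\Sigma>2m+2kx)\le e^{-x}.
\]
A continuous martingale started at zero, with quadratic variation at most $\Sigma$, exceeds $x$ in absolute value with probability at most $2e^{-x^2/8m}+e^{-m/k}$.
\end{lem}

\begin{proof}
Part (a) is standard. In (b), let $A=\int_0^TV_u\,du$. Iterated conditioning gives $\E A^n\le n!\,k^{n-1}\E A$, so $\E(e^{A/2k}-1)\le\E A/k$. Campbell's formula gives $\E e^{\Sigma/2k}\le e^{m/k}$, and the first bound follows. For the second, take $x=m/k$ in the first and use the exponential martingale inequality.
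\end{proof}

Our test functions are
\[
\psi_\ell(z)=\ell^{-1}(1-|z|/\ell)_+,\qquad \Psi_\ell(r,\cdot)=g_r*\psi_\ell .
\]

\begin{lem}\label{kernel}
The function $\Psi_\ell(r,z)$ is even in $z$ and nonincreasing in $|z|$. For $r>0$ and $\bar r=r+\ell^2$,
\begin{gather*}
\Psi_\ell\lesssim\bar r^{-1/2},\qquad \|\Psi_\ell\|^2\lesssim\bar r^{-1/2},\qquad\|\Psi_\ell'\|^2\lesssim\bar r^{-3/2},\\
|\Psi_\ell'(r,z)|\lesssim\min\bigl(\bar r^{-1},(|z|+\ell)\bar r^{-3/2}\bigr).
\end{gather*}
Moreover $\Psi'_\ell(r,z)\ge c\,\ell\,\bar r^{-3/2}$ for $-\ell\le z\le-\ell/2$.
\end{lem}

\begin{proof}
By scaling take $\ell=1$. The upper bounds follow from those for $\psi_1$ when $r\le1$, and from those for $g_r$ when $r\ge1$. For $z\le0$,
\[
\Psi_1'(r,z)=\int_0^1g_r(|z|-x)\bigl(1-e^{-2|z|x/r}\bigr)dx\ge0 .
\]
For the lower bound keep only $x\in[|z|-\frac14,|z|]$, where $2|z|x\ge\frac14$.
\end{proof}

We first need a law of large numbers with some polynomial rate. It comes from the classical energy proof of uniqueness for \eqref{pde}. Put $\epsilon_0=1/300$.

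\begin{prop}\label{rough}
$D(T)\le T^{1/2-\epsilon_0}$ w.o.p.
\end{prop}

\begin{proof}
Let $\delta=T^{2/5}$, and let $\chi$ be a fixed smooth probability density on $[-1,1]$, rescaled to $[-\delta,\delta]$. Put $\nu_t=\chi*\mu_t$ and $\Theta(z)=z_+-\theta^{-2}z_-$. Then
\[
\chi*(\mu^+-\theta^{-2}\mu^-)=\Theta(\nu)+e,\qquad e=(1-\theta^{-2})\min(\chi*\mu^+,\chi*\mu^-).
\]
An annihilation does not change $\mu$. Hence It\^o's formula gives
\[
\nu_t-\bar\mu_t=\tfrac12z_t''+n_t,\qquad z_t=\int_0^t\bigl(\Theta(\nu_u)+e_u-\Theta(\bar\mu_u)\bigr)du,
\]
where $n_t(x)$ is $\nu_0(x)-\bar\mu_0(x)$ plus a martingale.

Let $\omega(x)=e^{-|x|/\sqrt T}$. The survivors are among the free paths, which form a Poisson process of bounded intensity at each time. By the Burkholder--Davis--Gundy inequality, $\|\sup_{t\le T}n_t(x)^2\|_q\lesssim T\delta^{-3}+\delta^{-1}+1_{|x|\le\delta}$. Thus
\[
\Bigl\|\int\sup_{t\le T}n_t^2\,\omega\,dx\Bigr\|_q\lesssim T^{2/5}.
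\]
Each $e_t(x)$ has bounded moments. Since the species are separated, $e_t$ is supported on an interval of length $2\delta$. By Cauchy--Schwarz, $\|\int e_t^2\omega\,dx\|_q\lesssim(\delta\sqrt T)^{1/2}=T^{9/20}$. Hence $\Gamma=\int_0^T\!\int(n^2+e^2)\omega\,dx\,dt$ satisfies $\|\Gamma\|_q\lesssim T^{29/20}$.

Write $\Theta(\nu)-\Theta(\bar\mu)=\mathfrak a\,(\nu-\bar\mu)$ with $\theta^{-2}\le\mathfrak a\le1$. Then $\partial_tz=\frac12\mathfrak az''+\mathfrak an+e$. Multiply by $z''\omega$, integrate by parts, and use $|\omega'|\le\omega/\sqrt T$ and Young's inequality. This gives
\[
\frac d{dt}\int z'^2\omega\,dx\lesssim\int(n^2+e^2)\omega\,dx+\frac1T\int z'^2\omega\,dx,
\]
so $\sup_{t\le T}\int z_t'^2\omega\,dx\lesssim\Gamma$.

Let $b=T^{1/2-1/200}$ and $\psi=\psi_b(\cdot-y_t-2b)$. By Markov's inequality, w.o.p. for all $t\le T$,
\[
\Bigl|\int(\nu_t-\bar\mu_t)\psi\,dx\Bigr|\lesssim\Gamma^{1/2}b^{-3/2}+b^{-1/2}\Bigl(\int n_t^2\omega\,dx\Bigr)^{1/2}\lesssim T^{-3/200}.
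\]
On the other hand $\int\bar\mu_t\psi\,dx\ge cb/\sqrt T=cT^{-1/200}$. So $\int\nu_t\psi\,dx>0$, and some $B$ survives to the left of $y_t+4b$. In the same way some $A$ survives to the right of $y_t-4b$. Therefore $D(T)\le4b$.
\end{proof}

\subsection{The Estimate on One Block}

In this subsection
\begin{equation}\label{range}
w_T\le w\le2T^{1/2-\epsilon_0},\qquad \alpha\in\{\tfrac15,\tfrac{13}{20}\},
\end{equation}
and we put
\[
\eta=wL^{-\alpha},\quad v=2\theta w,\quad R=w^2L^4,\quad M=TL^{-4/3},\quad\cD=\{D(T)\le w\}.
\]
We use repeatedly that
\begin{equation}\label{small}
\frac{w^2}{\sqrt T}\ge L^{11/5},\qquad
\frac{w^2}{\sqrt R}+w\sqrt{\frac MT}+\frac{RL}{\sqrt T}+\frac{L^2w^{3/2}}{T^{1/4}}\lesssim\eta .
\end{equation}
A statement \emph{holds on $\cD$} if the probability that $\cD$ occurs and the statement fails is at most
\begin{equation}\label{prob}
L^C\Bigl(e^{-cL^{11/5-3\alpha}}+e^{-cL^{23/15-2\alpha}}\Bigr)
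\end{equation}
plus a negligible term. We may therefore intersect $L^C$ such statements. The bound \eqref{prob} is negligible when $\alpha=1/5$, and is at most $e^{-L^{1/5}}$ when $\alpha=13/20$.

If $\cD$ occurs, then every particle satisfies
\begin{equation}\label{sand}
\tau_i^{v}\wedge T\le\zeta_i\wedge T\le\tau_i^{-v}\wedge T .
\end{equation}
Thus the survivors are trapped between two Poisson systems. Comparisons with barriers are a standard tool for particle systems with free boundaries; see, for example, \cite{DFP}.

\begin{lem}\label{count}
On $\cD$ we have $\sup_{u\le T}|K(u)-\bar K(u)|\lesssim w$, and every interval of length $R$ in $[T/4,T]$ contains $O(R/\sqrt T)$ of the times $t_k$.
\end{lem}

\begin{proof}
By \eqref{sand}, $K(u)$ lies between the numbers of $B$'s with $\tau^{-v}\le u$ and with $\tau^v\le u$. These are Poisson processes with means $\bar K(u)+O(w)$. They stay within $w$ of their means up to time $T$, except with probability $Ce^{-cw^2/\sqrt T}$.

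A $B$ removed during $(u,u+R]$ has $\tau^{-v}>u$. If it is at $y_u-v+z$ at time $u$, it must descend by at least $z-2v$ within time $R$. Such paths have density $O(z/\sqrt T)$ by Lemma \ref{killed}. So their number is Poisson with mean $O(R/\sqrt T)$. Since $R/\sqrt T\ge L^6$, a union bound over consecutive intervals finishes the proof.
\end{proof}

Fix a time $s\in[T/3,T]$ and parameters
\begin{equation}\label{par}
|a|\le20\theta w,\qquad|\hat a|\le20\theta w,\qquad\eta\le\ell\le20\theta w.
\end{equation}
We test the two species with different functions:
\[
Q_+=\int\psi_\ell(x-y_s-a)\,\mu_s^+(dx),\quad
Q_-=\int\psi_\ell(\theta(x-y_s)+\hat a)\,\mu_s^-(dx).
\]
Heat kernel test functions are used in this way for the Atlas model in \cite{DT}. In our case an annihilation at $(s-r,y_s+z)$ contributes the mismatch
\[
G(r,z)=\Psi_\ell(r,z-a)-\Psi_\ell(r,\theta z+\hat a).
\]
For an interval $I\subset[0,s]$ put
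\[
\Delta(I)=\sum_{t_k\in I}G(s-t_k,x_k-y_s)-\int_IG(s-u,y_u-y_s)\,d\bar K(u).
\]
The next two lemmas show that only recent annihilations matter.

\begin{lem}\label{middle}
On $\cD$ we have $|\Delta((s-M,s-R])|\lesssim\eta/\sqrt T$.
\end{lem}

\begin{proof}
Let $d_r=y_{s-r}-y_s$, so $|d_r|\lesssim r/\sqrt T$. Put $G_0(r)=g_r(d_r)-g_r(\theta d_r)$. Since $|g_r'(x)|\le|x|r^{-3/2}$, for $|z-d_r|\le w$ we have
\[
|G(r,z)-G_0(r)|\lesssim w^2r^{-3/2}+w(rT)^{-1/2}.
\]
By Lemma \ref{count}, the integral of this error over $R\le r\le M$ against $dK$ or $d\bar K$ is $O(T^{-1/2}(w^2/\sqrt R+w\sqrt{M/T}))$. Also $|G_0|\lesssim r^{1/2}/T$ and $|dG_0/dr|\lesssim r^{-1/2}/T$. Integration by parts and Lemma \ref{count} bound the integral of $G_0$ against $d(K-\bar K)$ by $Cw\sqrt M/T$. Now use \eqref{small}.
\end{proof}

\begin{lem}\label{old}
On $\cD$ we have $|\Delta([0,s-M])|\lesssim\eta/\sqrt T$.
\end{lem}

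\begin{proof}
Put $t_0=s-M$.

\emph{Step 1: a bound for the noise.} Let $F(u,x)$ be such that $F(0,\cdot)$ is integrable and
\begin{equation}\label{energy}
\|F(0)\|^2+\int_0^{t_0}\|F'(u)\|^2du\lesssim M^{-1/2},\qquad\sup_{u\le t_0}\|F'(u)\|^2\lesssim M^{-3/2}.
\end{equation}
Summing over the species $\pm$, define
\[
\cN_\pm(F)=(\mu^\pm_0-\bar\mu^\pm_0)(F(0))+\sum_i\int_0^{\zeta_i\wedge t_0}F'(u,X_i(u))\,dX_i(u).
\]
We have $\sup_x F(0,x)^2\le\|F(0)\|\,\|F'(0)\|\lesssim1/M$, so Lemma \ref{conc}(a) applies to the first term. Lemma \ref{conc}(b) applies to the second, with $V_u=F'(u,X(u))^2$, $m=CM^{-1/2}$ and $k=C\sqrt TM^{-3/2}$. Hence $|\cN_\pm(F)|\lesssim\eta/\sqrt T$, except with probability $Ce^{-c\eta^2\sqrt M/T}$ plus a negligible term. This is within \eqref{prob}.

\emph{Step 2: reduction to one test function.} Let
\[
F_+(u,x)=\Psi_\ell(s-u,x-y_s-a),\quad F_-(u,x)=\Psi_\ell(s-u,\theta(x-y_s)+\hat a).
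\]
Each satisfies \eqref{energy} and is a martingale along the paths of its own species. Apply It\^o's formula up to $\zeta_i\wedge t_0$, and compute the mean by stopping at $\tau^0_i\wedge t_0$ instead. This gives
\begin{align*}
\Delta([0,t_0])={}&\cN_+(F_+)-\cN_-(F_-)\\
&-(\mu^+_{t_0}-\bar\mu^+_{t_0})(F_+(t_0))+(\mu^-_{t_0}-\bar\mu^-_{t_0})(F_-(t_0)).
\end{align*}
Define $f_0(x)=g_M(x-y_{t_0})$ for $x\ge y_{t_0}$ and $f_0(x)=g_M(\theta(x-y_{t_0}))$ for $x\le y_{t_0}$. Let $h_\pm$ be the restriction of $F_\pm(t_0)-f_0$ to $\{\pm(x-y_{t_0})\ge-w\}$. When $\cD$ occurs, this set carries $\mu^\pm_{t_0}$ and $\bar\mu^\pm_{t_0}$. Since $|y_s-y_{t_0}|\lesssim M/\sqrt T$,
\[
\int|h_\pm|\,dx\lesssim\sqrt{M/T},\qquad\sup|h_\pm|\lesssim M^{-1/2}.
\]
Apply \eqref{sand} to the positive and negative parts of $h_\pm$. Each is trapped between two Poisson sums, whose densities are within $O(w/\sqrt T)$ of $\bar\mu^\pm_{t_0}$. Lemma \ref{conc}(a) and \eqref{small} show that $|(\mu^\pm_{t_0}-\bar\mu^\pm_{t_0})(h_\pm)|\lesssim\eta/\sqrt T$ on $\cD$. It remains to bound $(\mu_{t_0}-\bar\mu_{t_0})(f_0)$.

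\emph{Step 3: the linearized equation.} Let $\mathfrak a(u,x)=1$ for $x>y_u$ and $\mathfrak a(u,x)=\theta^{-2}$ for $x\le y_u$. Consider
\[
\partial_uf+\tfrac12\mathfrak af''=0\quad\text{on }[0,t_0]\times\R,\qquad f(t_0)=f_0 .
\]
Multiplication by $f''$ gives
\begin{equation}\label{second}
\|f'(u)\|^2+\int_u^{t_0}\!\!\int\mathfrak a\,f''^2\,dx\,dr=\|f_0'\|^2\lesssim M^{-3/2}.
\end{equation}
This a priori identity holds for any measurable coefficient between two positive constants. The method of continuity therefore gives a solution in the Sobolev space $W^{1,2}_2$. It\^o's formula holds for such functions along a one-dimensional Brownian motion \cite[Section 2.10]{Kr}.

We check \eqref{energy} for $f$. The function $H(u)=\int f^2/\mathfrak a\,dx$ satisfies
\[
\frac{dH}{du}=\|f'\|^2+(\theta^2-1)\frac{\kappa}{2\sqrt u}f(u,y_u)^2 .
\]
Since $\sup_xf^2\le\|f\|\,\|f'\|$, this is at least $\frac12\|f'\|^2-CH/T$ on $[t_0/2,t_0]$. Gronwall's lemma gives
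\[
\sup_{[t_0/2,t_0]}\|f\|^2+\int_{t_0/2}^{t_0}\|f'\|^2du\lesssim M^{-1/2}.
\]
By \eqref{second}, $\|f'(u)\|$ increases with $u$, so $\|f'(u)\|^2\lesssim M^{-1/2}/T$ for $u\le t_0/2$. For these $u$, the equation and \eqref{second} also give
\[
\|f(u)-f(t_0/2)\|\lesssim\sqrt T\,\|f'(t_0/2)\|\lesssim M^{-1/4}.
\]
This proves \eqref{energy}, and shows that $f$ is bounded.

Up to time $\tau^0$, $f$ is a martingale along the paths of either species. Hence $f(0,\cdot)$ is integrable and
\[
\bar\mu^\pm_0(f(0))=\bar\mu^\pm_{t_0}(f_0)+\int_0^{t_0}f(u,y_u)\,d\bar K(u).
\]
The last term is the same for both signs. In the particle system the annihilation terms cancel too, and a drift arises only from particles on the wrong side of $y$. When $\cD$ occurs we obtain
\[
|(\mu_{t_0}-\bar\mu_{t_0})(f_0)|\le|\cN_+(f)|+|\cN_-(f)|+\Sigma,
\]
where, summing over both species,
\[
\Sigma=\sum_i\int_0^{t_0}|f''(u,X_i(u))|\,1\{|X_i(u)-y_u|\le w,\ u<\tau_i^{-v}\}\,du .
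\]
The paths counted here have density $O(\min(1,w/\sqrt u))$. By Cauchy--Schwarz and \eqref{second}, Lemma \ref{conc}(b) applies with
\[
m=CM^{-3/4}(w^3L)^{1/2},\qquad k=CM^{-3/4}T^{1/4}.
\]
Take $x=L^2$ there. By \eqref{small}, $\Sigma\lesssim\eta/\sqrt T$ w.o.p.
\end{proof}

We now identify the leading random term. Put $\gamma(r)=(2\pi(r+w^2))^{-1/2}$ and
\[
\Xi_t=\int_0^t\gamma(t-u)\,d(N_--N_+)(u),\qquad Z_t=\frac{\sqrt t}{(1+\theta)j}\,\Xi_t .
\]
For $t\le T$, $Z_t$ is a centered Poisson sum with variance $O(\sqrt TL)$ and terms $O(\sqrt T/w)$. By Lemma \ref{conc}(a) and \eqref{small},
\begin{equation}\label{Zbound}
|Z_t|\le w/4\quad\text{w.o.p.}
\end{equation}

\begin{lem}\label{master}
Let $t\in[T/2,T]$, $s\in[t-RL,t]$ and $J=j/\sqrt t$, and assume \eqref{par}. Then on $\cD$,
\begin{multline}\label{key}
Q_+-Q_-+\sum_{s-R<t_k\le s}G(s-t_k,x_k-y_s)\\
=J\bigl(a-\hat a-(1+\theta)Z_t+O(\eta)\bigr).
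\end{multline}
\end{lem}

\begin{proof}
Let
\[
S_+=\sum_{i\text{ of type }B}\Psi_\ell\bigl(s-\zeta_i\wedge s,\ Y_i(\zeta_i\wedge s)-\kappa_+\sqrt s-a\bigr).
\]
Define $S_-$ in the same way for type $A$, with $\kappa_-$ and $\hat a$. Define $S^0_\pm$ by replacing $\zeta_i$ by $\tau^0_i$, and $\bar Q_\pm$ by replacing $\mu$ by $\bar\mu$ in $Q_\pm$. Separating the survivors from the other particles gives
\[
S_+-S_-=Q_+-Q_-+\sum_{t_k\le s}G(s-t_k,x_k-y_s).
\]
By Lemma \ref{killed}, $\E(S^0_+-S^0_-)$ is the same expression with $\bar Q_\pm$, $\bar K$ and $y$. So the left side of \eqref{key} equals $\mathrm I+\mathrm{II}-\Delta([0,s-R])$, where
\begin{align*}
\mathrm I&=\bar Q_+-\bar Q_-+\int_{s-R}^sG(s-u,y_u-y_s)\,d\bar K(u),\\
\mathrm{II}&=(S_+-\E S_+^0)-(S_--\E S_-^0).
\end{align*}
Lemmas \ref{middle} and \ref{old} take care of $\Delta([0,s-R])$.

\emph{The term $\mathrm I$.} We make four replacements: $\varrho_\pm$ by its linear approximation with slope $2J$, $d\bar K$ by $J\,du$, $y_u-y_s$ by $0$, and the range $s-u\le R$ by $s-u<\infty$. By Lemmas \ref{killed} and \ref{kernel}, the total cost is $O(J(RL/\sqrt T+w^2/\sqrt R))=O(J\eta)$. Since $\int_0^\infty(g_r(0)-g_r(z))\,dr=|z|$ and $2z_+-|z|=z$, what is left is $J(a-\hat a)$.

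\emph{The term $\mathrm{II}$.} By \eqref{sand}, when $\cD$ occurs we may replace $\zeta_i$ by the stopping time $(\zeta_i\vee\tau_i^v)\wedge\tau_i^{-v}$. After this change $S_\pm-S^0_\pm$ is the final value of a continuous martingale. Its quadratic variation is at most the sum over all paths of the time integral of $(\Psi_\ell')^2$ over $\{\tau_i^v\le u<\tau_i^{-v}\}\cap[0,s]$. By Lemma \ref{killed}, these paths have density $O(w/\sqrt u)$ at time $u$. Hence Lemma \ref{conc}(b) applies with $k=C\ell^{-2}$ and $m=Cw/(\ell\sqrt T)$, because
\begin{equation}\label{int}
\int_0^s\frac{w\,du}{\sqrt u\,(s-u+\ell^2)^{3/2}}\lesssim\frac w{\ell\sqrt T}.
\end{equation}

Next, $S^0_\pm-\int_0^s\gamma(s-u)\,dN_\pm(u)$ is a Poisson sum with terms $O(1/\ell)$. A path with $\tau^0=s-r$ contributes $O((r+\ell^2)^{-1/2})$ if $r\le w^2$. If $r\ge w^2$ it contributes $O(w^2r^{-3/2}+T^{-1/2})$, by Taylor's formula. In both cases the square is $O(w(r+\ell^2)^{-3/2}+1/T)$. The paths with $\tau^0>s$ have density $O(w/\sqrt T)$ on the support of the test function. By \eqref{int}, the variance of the sum is $O(w/(\ell\sqrt T))$.

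Since $N_+$ and $N_-$ have the same mean and $\ell\ge\eta$, Lemma \ref{conc} gives $\mathrm{II}=-\Xi_s+O(J\eta)$, except with probability $Ce^{-c\eta^3/(w\sqrt T)}$. This is within \eqref{prob}.

Finally, $\Xi_t-\Xi_s$ is a centered Poisson sum with terms $O(1/w)$. Splitting at $t-u=2RL$ shows that its variance is $O(T^{-1/2}\log L)$. So it is $O(J\eta)$, with the same bound on the exceptional probability. As $\Xi_t=(1+\theta)JZ_t$, the lemma follows.
\end{proof}

\begin{prop}\label{block}
Assume \eqref{range} and let $t\in[T/2,T]$. Then on $\cD$,
\[
\sup_{t-w^2\le s\le t}|\xi^\pm_s-Z_t|\lesssim\eta .
\]
\end{prop}

\begin{proof}
Use the grid of times $t-iw^2L^{-4}$, $0\le i\le L^9$. It spans an interval $I\subset[t-RL,t]$, on which $y$ varies by at most $\eta$. W.o.p., every path that visits $[-T,T]$ during a grid interval moves by at most $\eta$ during that interval. Indeed, the expected number of exceptions is $O(TL^9e^{-cL^2})$.

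Let $x$ range over $\eta\mathbb Z\cap[-2w,2w]$, and $b$ over the numbers $2^n\eta$ in $[8\eta,8w]$. Put $h=b/8$ and $H=2\theta b$. We use three choices of $(a,\hat a,\ell)$:
\begin{align}
&(x,\ -\theta x,\ \eta),\tag{P1}\\
&(x-H,\ -\theta x-H,\ H),\tag{P2}\\
&(x+h,\ -\theta x-h,\ h).\tag{P3}
\end{align}
There are at most $L^C$ grid times and choices. So we may assume that $\cD$ occurs, that \eqref{Zbound} and the bound on the paths hold, and that \eqref{key} holds in all these cases with an error at most $C_1J\eta$. The rest of the argument is deterministic. At a grid time $s$ write $r_k=s-t_k$ and $z_k=x_k-y_s$.

\emph{The lower bound.} Let $x'$ be the largest multiple of $\eta$ that is less than $Z_t-C_1\eta$, and use (P1) with $x=x'$. The right side of \eqref{key} is negative. Since $\theta\ge1$,
\[
G(r,z)=\Psi_\eta(r,z-x')-\Psi_\eta(r,\theta(z-x'))\ge0
\]
for all $r$ and $z$. Hence $Q_->0$, and so $\xi^-_s>x'-\eta$ at every grid time.

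From now on put $x=x'-4\eta$, so that $|x-Z_t|\lesssim\eta$. The $B$'s lie to the right of the $A$'s, and move little between grid times. Therefore, at every grid time $s$, we have $\xi^+_s\ge x$, and $z_k\ge x$ whenever $t_k\in I$.

\emph{The upper bound.} Suppose that, for some $s_0\in I$ and some admissible $b$,
\begin{equation}\label{ind}
x_k-y_s\le x+b\quad\text{whenever }t_k\in(s_0,t]\text{ and }s\in I .
\end{equation}
On $\cD$ this is true with $s_0=\min I$ and $b\in[4w,8w)$. Let $s\ge s_0+R$ be a grid time, and put
\[
E=\sum_{s-R<t_k\le s}(z_k-x)\,b\,(r_k+b^2)^{-3/2}.
\]
Every $z_k$ in this sum lies in $[x,x+b]$.

First use (P2). Then $Q_+=0$, because $\xi^+_s\ge x$. For $z\in[x,x+b]$, Lemma \ref{kernel} gives
\begin{align*}
-G(r,z)&=\Psi_H(r,\theta(z-x)-H)-\Psi_H(r,z-x+H)\\
&\ge\Psi_H(r,\theta(z-x)-H)-\Psi_H(r,-H)\\
&\ge c\,(z-x)\,b\,(r+b^2)^{-3/2}.
\end{align*}
Here $a-\hat a=(1+\theta)x$, so the right side of \eqref{key} is $O(J\eta)$. As $Q_-\ge0$, we conclude that $E\lesssim J\eta$.

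Next use (P3). For $z\in[x,x+b]$, Lemma \ref{kernel} gives
\begin{align*}
|G(r,z)|&=|\Psi_h(r,z-x-h)-\Psi_h(r,\theta(z-x)-h)|\\
&\lesssim(z-x)\,b\,(r+b^2)^{-3/2}.
\end{align*}
Now $a-\hat a=(1+\theta)x+b/4$, so \eqref{key} yields
\[
Q_+\ge J(b/4-C\eta)-CE\ge J(b/4-C\eta).
\]
There is thus a constant $C_2\ge16$ such that $b\ge C_2\eta$ implies $Q_+>0$, and hence
\begin{equation}\label{up}
\xi^+_s<x+b/4 .
\end{equation}
All surviving $A$'s are then to the left of $y_s+x+b/4$, and they move by at most $\eta$ before the next grid time. So \eqref{ind} holds with $b/2$ in place of $b$, and with $s_0$ increased by at most $2R$.

After $O(\log L)$ repetitions we obtain \eqref{up} with $b<2C_2\eta$, and we have used only $O(R\log L)$ of the length of $I$. Thus $|\xi^\pm_s-Z_t|\lesssim\eta$ at all grid times in $[t-w^2,t]$. For any other time $u$ in this interval, let $s$ be the next grid time. The two particles that realize $X^\pm_s$ are alive at time $u$, so
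\[
\xi_s^--2\eta\le\xi^-_u<\xi^+_u\le\xi^+_s+2\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(i) This is the dyadic argument of \cite{KZ}, applied to probabilities and iterated. We claim that, uniformly in $w$ satisfying \eqref{range},
\begin{equation}\label{half}
P\bigl(w/2<D(T)\le w\bigr)\ \text{ is negligible.}
\end{equation}
Put $T_m=2^{-m}T$, and let $m_*$ be the first $m\ge0$ with $T_m^{1/2-\epsilon_0}\le w/2$. Then $T_m\ge\sqrt T/2$ for $m\le m_*$, so probabilities that are negligible for the horizon $T_m$ are negligible for $T$. By Proposition \ref{rough}, $D(T_{m_*})\le w/2$ w.o.p.

For $m<m_*$, the number $w$ satisfies \eqref{range} with $T_m$ in place of $T$, and $D(T)\le w$ implies $D(T_m)\le w$. Cover $[T_{m+1},T_m]$ by at most $T$ intervals $[t-w^2,t]$ with $t\in[T_{m+1},T_m]$. Apply \eqref{Zbound} and Proposition \ref{block} with $\alpha=1/5$ to each of them. Except with negligible probability, $D(T)\le w$ then implies
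\[
\sup_{T_{m+1}\le s\le T_m}|\xi_s^\pm|\le w/4+Cw(\log T_m)^{-1/5}\le w/2 .
\]
There are $O(L)$ blocks, so \eqref{half} follows.

Sum \eqref{half} over $w=2w_T,4w_T,\dots$, stopping at the first value that exceeds $T^{1/2-\epsilon_0}$, and use Proposition \ref{rough} once more. This gives $D(T)\le w_T$ w.o.p. Since $D$ is nondecreasing, for every $p$ and every $S\ge T$ we also have
\[
P(D(T)>w_S)\le P(D(S)>w_S)\le C_pS^{-p}.
\]
Integrating this tail gives the bound on the moments.

(ii) Take $w=w_T$. We use the Koml\'os--Major--Tusn\'ady theorem in the form of \cite[Chapter 7, Corollary 5.5]{EK}: a standard Poisson process $N$ can be coupled with a Brownian motion $W'$ so that, for $U\ge2$ and $x>0$,
\[
P\Bigl(\sup_{u\le U}|N(u)-u-W'_u|>C\log U+x\Bigr)\le Ce^{-cx}.
\]
Apply this to the two independent processes $N_\pm$, after the time change $\bar K$. We obtain a Brownian motion $W$ with
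\[
\sup_{u\le T}\Bigl|N_-(u)-N_+(u)-\sqrt{2j}\int_0^ur^{-1/4}dW_r\Bigr|\le L^{11/10}\quad\text{w.o.p.}
\]
The kernel $\gamma$ is monotone and $O(1/w_T)$, and $\beta^{-1}=(1+\theta)\sqrt{2\pi j}$. Integration by parts therefore gives, w.o.p.,
\[
\sup_{T/2\le t\le T}|Z_t-\cG_t|\lesssim\sqrt T\,L^{11/10}/w_T=T^{1/4}.
\]
By (i), $\cD$ occurs w.o.p. Proposition \ref{block} with $\alpha=1/5$ gives \eqref{unif}. With $\alpha=13/20$ it gives $|\xi_t^\pm-\cG_t|\lesssim T^{1/4}L^{9/20}$ outside an event of probability $2e^{-L^{1/5}}$. On that event use H\"older's inequality and $\|D(T)\|_{2q}+\|\cG_t\|_{2q}\lesssim w_T$. This proves \eqref{point}.
\end{proof}

\section{Proof of Theorem \ref{clt}}

\begin{proof}
Write $\cG_t=\sqrt2\,\beta\,t^{1/4}U_t$. For $T/2\le t\le t'\le T$,
\[
\E U_tU_{t'}=\int_0^t\frac{(tt')^{1/4}u^{-1/2}\,du}{\sqrt{(t-u+w_T^2)(t'-u+w_T^2)}}.
\]
The range $u\le T/4$ contributes $O(1)$. On the rest, the numerator is $1+O((t'-u)/T)$, and the error again contributes $O(1)$. Evaluating the remaining integral, we find
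\begin{equation}\label{cov}
\E U_tU_{t'}=\log\frac{T}{|t-t'|+w_T^2}+O(1).
\end{equation}
Since $\log w_T^2=L/2+O(\log L)$, the Gaussian vector $(s_i^{-1/4}L^{-1/2}\cG_{s_i})_{i\le d}$ has covariance tending to $2\beta^2(1-\gamma_{ik})$. In particular its variances tend to $\beta^2$. As $9/20<1/2$, \eqref{point} transfers this limit, with all moments, to $\xi^\pm$. The bound on $X^+_t-X^-_t$ follows by applying \eqref{point} with both signs.
\end{proof}

\section{Proof of Theorem \ref{max} and Two Special Cases}

We use the following consequence of \cite[Theorem 1.2]{DRZ}. If $(\phi_i)_{0\le i<N}$ is a centered Gaussian vector with
\[
\bigl|\E\phi_i\phi_k-\log N+\log(1+|i-k|)\bigr|\le C_0\quad\text{for all }i,k,
\]
then $\E\max_i\phi_i=\sqrt2\log N+O(\log\log N)$, with a constant depending only on $C_0$.

\subsection{Proof of Theorem \ref{max}}

\begin{proof}
Fix $\epsilon>0$ and $\delta\in(0,1/2]$; constants may now depend on them. Consider the points $s_i=T-iw_T^2$ that lie in $[(1-\delta)T,T]$. Their number $N$ satisfies $\log N=L/2+O(\log L)$. By \eqref{cov}, the quoted result applies to $\phi_i=U_{s_i}$. Together with the Gaussian concentration inequality for the maximum, it gives
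\[
P\bigl(|\sqrt2\max_iU_{s_i}-L|>\epsilon L\bigr)\le CT^{-c}.
\]
Now apply \eqref{unif} at each $s_i$. The choice $\delta=1/2$ bounds the supremum of $\xi^\pm$ on $[T/2,T]$ from above, and a small $\delta$ bounds it from below. So, for each $\epsilon>0$,
\begin{equation}\label{blockmax}
P\Bigl(\Bigl|\frac{\sup_{T/2\le s\le T}\xi^\pm_s}{T^{1/4}L}-\beta\Bigr|>\epsilon\Bigr)\le CT^{-c}.
\end{equation}

To reach the origin, apply \eqref{blockmax} to the horizons $2^{-m}T$ for $m<m_0=\lceil4\log_2L\rceil$. By Theorem \ref{main}(i), $D(2^{-m_0}T)\lesssim T^{1/4}L^{1/10}$ w.o.p. Hence \eqref{blockmax} remains true, with a smaller $c$, when the supremum is taken over $[0,T]$.

The Borel--Cantelli lemma gives almost sure convergence along every geometric sequence of horizons. The supremum is monotone in $T$, so letting the ratio of the sequence tend to one gives the full limit. Convergence in $L^q$ follows from the bound $CT^{-c}$, H\"older's inequality and Theorem \ref{main}(i). The infimum is treated by replacing $U$ by $-U$.
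\end{proof}

\subsection{Two Special Cases}

\subsubsection{A Front at Rest}
If $\lambda_+\sigma_+=\lambda_-\sigma_-=\Lambda$, then $\kappa=0$ and $j=\Lambda/\sqrt{2\pi}$. Thus
\[
\operatorname{Var}X^\pm_t\sim\frac{\sigma_+^2\sigma_-^2}{\sqrt{2\pi}\,\Lambda\,(\sigma_++\sigma_-)^2}\,\sqrt t\,\log t .
\]
Every absolute moment of $X_t^\pm$ defines a length of the same order $t^{1/4}(\log t)^{1/2}$. So the position of the front does not show multiscaling, whatever the ratio of the diffusion constants.

\subsubsection{Equal Diffusion Constants}
If $\sigma_\pm=\sigma$, then
\[
\Phi(\kappa/\sigma)=\frac{\lambda_-}{\lambda_-+\lambda_+},\qquad
\beta^2=\frac{\sigma}{4\pi(\lambda_-+\lambda_+)\varphi(\kappa/\sigma)}.
\]
In this case the one-time statement of Theorem \ref{clt} is the time-dependent form of the Gaussian law predicted in \cite{BHC}. Theorem \ref{max} shows that the extreme excursions are larger than the typical ones by a factor $(\log t)^{1/2}$, rather than by an iterated logarithm.

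\section{Additional Comments}

The argument of \cite{KZ} rests on the convergence of $\sum_m2^{-mHq}$ for a scaling index $H>0$. Here the index is $1/4$ at the origin, and early blocks are harmless. If the blocks are instead measured backward from the time of observation, the index is zero. Each dyadic range of $t-u$ between about $\sqrt t$ and $t$ contributes equally to \eqref{cov}, and the logarithm in Theorem \ref{clt} counts these ranges.

The exponents $9/20$ and $9/10$ are artifacts of the proof. We expect the gap $X^+_t-X^-_t$ to be of order exactly $t^{1/4}$, but have proved only the upper bound in Theorem \ref{clt}. We have not treated random walks, or the case of an immobile species.

\end{document}
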